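# Trading Without Revealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study whether prices in a dynamic Kyle market must reveal what strategic traders know. Ostrovsky (2012) showed that they must, for every separable security and in every equilibrium, when the intervals between auctions shrink geometrically. I show that this conclusion depends on the timing of the auctions, and I find the exact threshold. Let $\delta_k$ be the rate at which noise trading shrinks at auction $k$. On regular grids, aggregation is guaranteed if and only if $\sum_k\delta_k^2\log k=\infty$. If the sum converges and the market opens late enough in the grid, four insiders who all know the value can, with high probability, keep the price near its prior mean forever.

## 1. Introduction

Suppose several traders know the value of a security and can trade it anonymously, infinitely often, before that value is announced. Each profits from any gap between price and value, and each knows that the others do too. It is natural to expect the gap to close.

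Ostrovsky (2012) made this expectation a theorem. In a Kyle (1985) market with auctions at dates $t_k=1-\beta^k$, the price of every *separable* security converges to its value in every Nash equilibrium. No linearity, normality of values, or Markov structure is required.

The proof, however, uses the geometric grid, on which each auction carries a fixed share of all remaining noise trade. Does the conclusion survive other discretizations of time? Ostrovsky raised this question in the working paper version of his article and conjectured that it does.

My main result, Theorem 1, shows that it does not, and identifies exactly which regular grids guarantee aggregation. For example, if the $k$th interval is proportional to $\exp(-k^\alpha)$, the guarantee holds for $\alpha\in[1/2,1]$ and fails for $\alpha\in(0,1/2)$. The geometric grid is the case $\alpha=1$. The guarantee also fails on the grid $t_k=k/(k+N)$ for large $N$. The failure occurs in a very simple environment: the value is zero or one, and four insiders know it.

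The construction has two parts. First, insiders offset surprises in the order flow, so a small extra purchase today changes only how much an insider must sell tomorrow. Second, insiders very rarely enlarge their orders in the direction of their information. This barely affects the price at ordinary order flows, but it makes an unusual order flow almost fully revealing. The market is thus deep for small trades and shallow for large ones.

After discussing the literature, I present the model in Section 2. Section 3 states the theorem and proves its positive part. Section 4 constructs the uninformative equilibrium, and Section 5 discusses scope. Proofs of the lemmas are in Appendix A.

### 1.1 Related Literature

The closest paper is Ostrovsky (2012), whose separability condition builds on DeMarzo and Skiadas (1998). His Theorem 5 treats the geometric grid. His Theorem 6 is a limit result for games with finitely many, increasingly frequent auctions, under a regularity condition on the sequence of equilibria. My positive result follows his comparison of the profit from one deviation with the remaining losses of noise traders. I sharpen it by using larger deviations and combining the resulting inequalities across auctions.

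A second literature studies linear equilibria with several insiders and Gaussian information (Holden and Subrahmanyam, 1992; Foster and Viswanathan, 1996; Back, Cao and Willard, 2000; Choi and Larsen, 2026). There, identically informed insiders reveal their information almost immediately when auctions are frequent. My equilibrium is nonlinear and mixed. Kühn and Lorenz (2023) show that mixing can be necessary in discrete Kyle games even with one insider.

Finally, I use methods from repeated games: self-generation (Abreu, Pearce and Stacchetti, 1990), punishments triggered by public signals (Green and Porter, 1984), and punishments enforced by later rewards (Abreu, 1986). Dou, Goldstein and Ji (2025) study collusion among informed speculators who receive new information each period. Here one piece of information must finance every reward while remaining almost entirely secret.

## 2. Model

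### 2.1 The Market

There is a finite state space $\Omega$, a common prior, and a security $X:\Omega\to\mathbb R$. Each of finitely many risk-neutral insiders observes his cell of a partition of $\Omega$. Fix dates $0=t_0<t_1<\cdots$ increasing to $1$, and put $\sigma_k^2=t_k-t_{k-1}$. The market opens with auction $k_0$.

At auction $k\ge k_0$, insider $i$ submits a possibly random order $z_k^i\in\mathbb R$. It may depend on his cell, his past orders, and past order flows. Everyone then observes the order flow
$$v_k=\sum_i z_k^i+\sigma_ku_k,$$
where the $u_k$ are independent standard normals. Trades execute at a price $P_k$ that is a function of the order flows to date. Insider $i$ earns $z_k^i(X-P_k)$.

A strategy is admissible if its profit at each auction is integrable. Its payoff is the limit superior of expected cumulative profit. This convention prevents gains from doubling schemes.

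An *equilibrium* consists of admissible strategies and a pricing rule such that $P_k=\mathbb E[X\mid v_{k_0},\dots,v_k]$, expected cumulative profits converge to finite limits, and no insider has a profitable admissible deviation. It *aggregates information* if $P_k\to X$ in probability.

**Definition 1.** $X$ is *separable* if, for every distribution $q$ on $\Omega$ under which $X$ is not constant, some insider has a cell $E$ with $q(E)>0$ and $\mathbb E_q[X\mid E]\ne\mathbb E_q[X]$.

In particular, $X$ is separable whenever some insider knows it.

### 2.2 Grids

Let $\delta_k=\log(\sigma_k/\sigma_{k+1})$.

**Definition 2.** The grid is *regular* if $\delta_k$ is positive and nonincreasing and $k\delta_k$ is nondecreasing.

This includes $\sigma_k^2\propto\exp(-k^\alpha)$ for $\alpha\in(0,1]$, $\sigma_k^2\propto k^{-\theta}$ for $\theta>1$, and $t_k=k/(k+1)$.

## 3. The Aggregation Threshold

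**Theorem 1.** *Fix a regular grid.*

1. *If $\sum_k\delta_k^2\log k=\infty$, then for every $k_0$, every information structure, and every separable security, every equilibrium aggregates information.*
2. *Suppose $\sum_k\delta_k^2\log k<\infty$. Let $X$ be uniform on $\{0,1\}$ and known to each of four insiders. For every $\varepsilon>0$ and all sufficiently large $k_0$, there is a symmetric equilibrium in which*
$$\Pr\Big(\sup_k|P_k-\tfrac12|\le\varepsilon\Big)\ge1-\varepsilon .$$

For $\sigma_k^2\propto\exp(-k^\alpha)$, $\delta_k$ has order $k^{\alpha-1}$, which gives the threshold $\alpha=1/2$. Opening the grid $k/(k+1)$ at auction $N$ and rescaling gives the grid $k/(k+N)$.

The threshold has a simple explanation. If prices are nearly constant, an insider can hide an order of size about $\sigma_k\sqrt{\log k}$ in one auction. Restraining him requires a continuation profit of that size. This profit shrinks at rate $\delta_k$, and the decrement must be paid by noise traders. Their expected loss is about $\sigma_k$ times the standard deviation of the price change. Prices must therefore move by about $\delta_k\sqrt{\log k}$ per auction, which a bounded martingale can do forever only if these moves are square summable.

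The next lemma formalizes the first step. Write
$$r_k=\big(\mathbb E(P_k-P_{k-1})^2\big)^{1/2},\qquad \rho_k=\sum_{j\ge k}\frac{\sigma_j}{\sigma_k}r_j .$$
Since prices form a bounded martingale, $\sum r_k^2<\infty$.

**Lemma 1** (Profit Lemma). *Suppose $X$ is separable and an equilibrium does not aggregate information. There is $c>0$ such that $\rho_k\ge c$ for all large $k$, and $\rho_k\ge c\sqrt{\log k}$ for all large $k$ with $r_k\le k^{-1/8}$.*

*Proof of Theorem 1, part 1.* Suppose aggregation fails. We show that $\sum\delta_k^2\log k<\infty$. This is immediate if $k\delta_k$ is bounded, so consider $k$ large enough that $k\delta_k\ge2$.

The matrix with entries $\delta_k\sigma_j/\sigma_k$ for $j\ge k$ maps $(r_j)$ to $(\delta_k\rho_k)$. Regularity gives $\sigma_j/\sigma_k\le(k/j)^{k\delta_k}$, so its row sums are at most $\delta_1+2$. Since $\delta_k/\sigma_k\le1/\sigma_{k+1}-1/\sigma_k$, its column sums are at most $e^{\delta_1}$. By Cauchy–Schwarz, the matrix preserves square summability. Hence
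$$\sum_k\delta_k^2\rho_k^2<\infty. \tag{1}$$

By Lemma 1, $\sum\delta_k^2<\infty$, and monotonicity gives $\delta_k=o(k^{-1/2})$. Because $\sum r_j^2<\infty$, for each large $k$ some $j\in[k,k+\sqrt k]$ has $r_j\le j^{-1/8}$. Thus
$$\rho_k\ge e^{-\delta_k\sqrt k}\rho_j\ge\tfrac c2\sqrt{\log k}.$$
Substituting in (1) finishes the proof. ∎

## 4. Uninformative Prices

From now on I maintain the assumptions of part 2. They imply
$$\delta_1/k\le\delta_k=o(k^{-1/2}),\qquad\delta_{k+1}/\delta_k\to1,\qquad\sigma_k=o(k^{-1/2}). \tag{2}$$

### 4.1 Promises

At auction $k$, measure orders and profits in units of $\sigma_k$. Let $\ell$ be the public log odds of $X=1$, and let $p(\ell)=e^\ell/(1+e^\ell)$. Write $\pi_0=p$, $\pi_1=1-p$, $\iota_0=-1$ and $\iota_1=1$, so that $X-p=\iota_X\pi_X$.

A *promise* $x=(x_0,x_1)$ gives each insider continuation profit $K_X=\pi_X(\ell)x_X$ in state $X$.

A *stage* specifies finitely supported distributions $\mu_0,\mu_1$ and a continuation promise $\hat x(v)$ for every order flow $v$. In state $X$, insiders draw their orders independently from $\mu_X$. Bayes' rule determines the new log odds $\hat\ell(v)$. An insider who orders $z$ obtains
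$$G_X(z)=\mathbb E\big[\pi_X(\hat\ell(v))\,(\iota_Xz+\hat x_X(v))\big],\qquad v=z+S+u,$$
where $S$ is the sum of the other three orders and $u$ is standard normal.

**Definition 3.** A stage *supports* $x$ if, for both $X$, $G_X\le K_X$ with equality on the support of $\mu_X$. It does so *strictly* if also $G_X''<0$ on that support, $G_X<K_X$ elsewhere, and $\limsup_{|z|\to\infty}G_X(z)<K_X$.

### 4.2 Phases

Let $\ell^*>1$ be a constant fixed below, and put $C=10^5e^{\ell^*}$. Define
$$d=d_k(\ell)=(\ell^2+\log^2k)^{1/4},\qquad s=s_k(\ell)=Cd .$$
Note that $d^2\ge\max\{|\ell|,\log k\}$. With $\dot s=\partial s/\partial\ell=C\ell/(2d^3)$, let
$$\tau_0=sp-\dot s,\qquad\tau_1=s(1-p)+\dot s .$$
Finally, let
$$f_0(\ell)=\begin{cases}1+\frac23\sqrt\ell&\ell\ge0,\\[2pt] 1/(1+\sqrt{|\ell|})&\ell<0,\end{cases}\qquad f_1(\ell)=f_0(-\ell).$$

The equilibrium moves among the following phases.

| Phase | Promise | Defined for |
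|---|---|---|
| Punishment $L$ | $(f_0,f_1)$ | all $\ell$ |
| Trading $T$ | $(\tau_0,\tau_1)$ | all $\ell$ |
| Idle $I_{j,e}$, with $(j,e)\in\{(4,4),(8,0),(8,4)\}$ | $x_0=\tau_0+es/1000$ and $x_0+x_1=(1-j\delta_k)s$ | $\ell\le1-1/k$ |
| Reward $Q$ | $(f_0,s/2)$ | $\lvert\ell\rvert\le\ell^*-1/k$ |

I also include the mirror images of the idle and reward phases, obtained by exchanging the states and replacing $\ell$ by $-\ell$. Phases $L$ and $T$ are their own mirror images. For large $k$, all promises are nonnegative and satisfy $x_0+x_1\le s$.

A *successor* at $v$ is $e^{-\delta_k}$ times the promise of a phase defined at $(k+1,\hat\ell(v))$. The factor converts tomorrow's units into today's. A phase is *enforceable* at $(k,\ell)$ if some stage strictly supports its promise with every $\hat x(v)$ in the convex hull of the successors.

Convex combinations suggest a public lottery, but the order flow is enough.

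**Lemma 2** (Purification Lemma). *An enforceable phase is supported by a stage with the same orders in which every $\hat x(v)$ is a single successor. That successor can be chosen among those given positive weight at $v$.*

Three lemmas show that every phase is enforceable. The first covers ordinary play.

**Lemma 3** (Wall Lemma). *For large $k$, the idle and reward phases are enforceable wherever defined, and $T$ is enforceable for $|\ell|\le k^{1/5}$. In these trading and idle stages there is an interval $J$ of order flows such that $\Pr(v\notin J)\le k^{-9}$, only trading and idle successors are used on $J$, and*
$$\mathbb E[(\hat\ell-\ell)^2;\,v\in J]=O(\delta_k^2d^2+k^{-9}).$$

Gaussian noise can produce any belief, so lopsided beliefs must also be covered.

**Lemma 4** (Tail Lemma). *There is $\ell_0$, independent of $C\ge10^5$, such that for large $k$, $L$ is enforceable for $|\ell|\ge\ell_0$ and $T$ is enforceable for $|\ell|\ge k^{1/5}$.*

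At the remaining beliefs, punishment is one auction of heavy trading that nearly reveals $X$.

**Lemma 5** (Price War Lemma). *There is $\ell^*$, depending only on $\ell_0$, such that for large $k$, $L$ is enforceable for $|\ell|\le\ell_0$.*

The constants are thus chosen in the order $\ell_0,\ell^*,C,k_0$.

*Proof of Theorem 1, part 2.* Start in phase $T$ with $\ell=0$. At each auction, play the stage given by Lemmas 2–5 and move to the successor it selects. Set $P_k=p(\hat\ell)$, which is the Bayesian price.

The stages can be chosen measurably. A stage consists of finitely many real parameters and a finite-valued function of $v$, identified up to null sets, and the conditions on it are Borel. The measurable selection theorem therefore gives, inductively in $k$, a Borel choice at almost every public history. Because the noise has positive density, no deviation changes the null sets.

Let $V_k=\sigma_k\pi_X(\ell)x_X\ge0$ be the profit promised before auction $k$, in the original units. Under any admissible deviation, Definition 3 gives
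$$\mathbb E[z_k^i(X-P_k)+V_{k+1}\mid\text{insider $i$'s history}]\le V_k .$$
Expected cumulative profit thus never exceeds $\mathbb EV_{k_0}$. Under the prescribed strategy, equality holds, and by (2),
$$\mathbb EV_k=\sigma_k\,\mathbb E[p(1-p)(x_0+x_1)]=O\big(\sigma_k\sqrt{\log k}\big)\to0 .$$
The prescribed strategy earns $\mathbb EV_{k_0}$, so we have an equilibrium.

Take $\varepsilon<1/5$. Let $N$ be the first auction at which $v\notin J$ or $|P_k-\frac12|>\varepsilon$. Every auction up to and including $N$ starts in a trading or idle phase with $|\ell|\le1$. Lemma 3 and Doob's inequality for the stopped price give
$$\Pr(N<\infty)=O\Big(\varepsilon^{-2}\sum_{k\ge k_0}\big(\delta_k^2\log k+k^{-9}\big)\Big).$$
This is less than $\varepsilon$ for large $k_0$. ∎

## 5. Discussion

Separability ensures that some insider sees a mispricing whenever prices have not revealed the value. Theorem 1 shows that whether he must act on it depends on the timing of trade.

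The uninformative equilibrium uses no communication, public randomization, or freely chosen beliefs after deviations. Its threats are credible, since the verification above can be repeated from almost every public history, whatever an insider has ordered before. The positive part, like Ostrovsky's theorem, describes all equilibria without asserting that one exists.

The theorem concerns infinite grids. It does not cover continuous trading or finitely many equally spaced auctions. A last auction would obstruct my construction, which relies on being able to postpone rewards. I also do not know whether two or three insiders suffice, since Lemma 4 is tailored to four.

## Appendix A: Omitted Proofs

### PROOF OF LEMMA 1

Let $\Pi_k^i$ be insider $i$'s expected profit from auction $k$ onward. He can stop trading, so $\Pi_k^i\ge0$. Since $\mathbb E[v_j(X-P_j)]=0$,
$$\sum_i\Pi_k^i=\sum_{j\ge k}\sigma_j\,\mathbb E[u_j(P_j-P_{j-1})]\le\sigma_k\rho_k. \tag{3}$$

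Public posteriors converge almost surely. If aggregation fails, $X$ is nonconstant under the limiting posterior with positive probability. By separability, some fixed insider $i$ has a cell $E$ on which, with positive probability, the limiting conditional mean exceeds the limiting price. Hence the positive part of $\mathbb E[(X-P_{k-1})1_E\mid v_{<k}]$ has expectation bounded away from zero for large $k$.

Let $\mathcal G_k$ be $i$'s information just after he draws $z=z_k^i$. By Jensen's inequality and boundedness of $X$, there is $\eta>0$ such that, for large $k$,
$$\Pr\big(\mathbb E[X\mid\mathcal G_k]-P_{k-1}\ge\eta\big)\ge\eta .$$

Take $h=\sqrt{(\log k)/8}$ if $r_k\le k^{-1/8}$, and $h=1$ otherwise. Let $P_k^h$ be the price when $h\sigma_k$ is added to the order flow. Then
$$\mathbb E|P_k^h-P_{k-1}|=\mathbb E\big[|P_k-P_{k-1}|\,e^{hu_k-h^2/2}\big]\le r_ke^{h^2/2}\to0 .$$
So for large $k$ there is $B\in\mathcal G_k$ with $\Pr(B)\ge\eta/2$ on which $z$ is bounded and both $\mathbb E[X-P_k\mid\mathcal G_k]$ and $\mathbb E[X-P_k^h\mid\mathcal G_k]$ are at least $\eta/2$.

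Split $B$ into $B_+=B\cap\{z\ge-h\sigma_k/2\}$ and $B_-=B\setminus B_+$. Consider two deviations at auction $k$, each followed by no further trade.

- Order $z+h\sigma_k$ on $B_+$ and zero elsewhere. This shows $\Pi_k^i\ge h\sigma_k\eta\Pr(B_+)/4$.
- Cancel the order on $B_-$ and keep it elsewhere. This shows $\Pi_{k+1}^i\ge h\sigma_k\eta\Pr(B_-)/4$.

Add these inequalities and use (3) with $\sigma_{k+1}\rho_{k+1}\le\sigma_k\rho_k$. The result is $\rho_k\ge h\eta^2/16$. ∎

### PROOF OF LEMMA 2

The Dvoretzky–Wald–Wolfowitz (1951) theorem states that a measurable lottery over finitely many alternatives on an atomless space can be replaced by a deterministic choice that preserves finitely many given integrals. Including the measure of the event that a zero-weight alternative is chosen ensures that only positive-weight alternatives are used.

Choose measurable convex weights for $\hat x(v)$, and partition $\mathbb R$ into bounded intervals $H$. Let $e_X(v)$ be the change in $\pi_X\hat x_X$ caused by the replacement, and let $\varphi$ be the normal density. On each $H$, make $e_X$ integrate to zero against $1$, $\varphi(v-z-S)$ and $\varphi'(v-z-S)$, for both $X$, every $z$ in the support of $\mu_X$, and every possible $S$.

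Then $G_X$ and $G_X'$ are unchanged on the support of $\mu_X$. Since $e_X$ has mean zero on each interval, $G_X$ and its first two derivatives change uniformly by at most a constant times $\sum_H|H|\int_H|e_X|$. The successors are locally bounded, so a fine enough partition makes this arbitrarily small. Strictness then preserves $G_X\le K_X$. ∎

### THREE TOOLS

First, for any constant $m$, define
$$R_X(v)=\pi_X(\hat\ell)\big[\iota_X(v-m)+\pi_{1-X}(\hat\ell)\,\hat\ell'(v)+\hat x_X(v)\big].$$
Substituting $z=v-S-u$ and integrating by parts in $u$ gives
$$G_X(z)=\mathbb ER_X(z+S+u)-\mathbb E[(S-m)(X-p(\hat\ell))]. \tag{4}$$

Second, suppose $\hat\ell=D(m+u)$ with $D>0$. Then
$$\mathbb E[p(\hat\ell)f_0(\hat\ell);\hat\ell>0]\le\Big(1+2\sqrt D+\tfrac23\sqrt{Dm^+}\Big)\,\mathbb E[p(\hat\ell);\hat\ell>0]. \tag{5}$$
Indeed, $\sqrt{\hat\ell^+}\le\sqrt{Dm^+}+\sqrt{D(u-m^-)^+}$. The mean overshoot of $u$ above a nonnegative level is at most one, so
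$$\mathbb E\sqrt{(u-m^-)^+}\le\Pr(\hat\ell>0)\le2\,\mathbb E[p(\hat\ell);\hat\ell>0].$$
I often combine (5) with
$$\tfrac23\sqrt y\le y/D+D/9\qquad(y\ge0). \tag{6}$$

The third tool turns approximate incentives into exact ones.

**Lemma 6** (Bonus Lemma). *There is an absolute $\eta>0$ with the following property. Suppose the support $Y$ of $\mu_X$ is one point, or two points at least $1/\eta$ apart, and $\Pr(S\ne m)\le\eta$. Suppose that, for some $\kappa>0$, $G_X\le K_X-\kappa+\eta\kappa$ everywhere, and that $G_X-K_X+\kappa$ and its first two derivatives are at most $\eta\kappa$ in absolute value within distance one of $Y$.*

*Then the strict conditions of Definition 3 for state $X$ can be met by adding to $\pi_X\hat x_X$ a function with values in $[0,2\kappa]$, supported within distance one of $m+Y$.*

*Proof.* Normalize $\kappa=1$. For each $y\in Y$, add
$$\big(\alpha_y+\beta_y(v-m-y)\big)\frac{1\{|v-m-y|\le1\}}{\Pr(|u|\le1)}.$$
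The conditions $G_X=K_X$ and $G_X'=0$ on $Y$ are linear in the coefficients. As $\eta\to0$, they converge uniformly to an invertible diagonal system with solution $\alpha_y=1$, $\beta_y=0$.

Let $B(h)=\Pr(|h+u|\le1)/\Pr(|u|\le1)$. This function strictly decreases in $|h|$, and $B''(0)<0$. Within distance one of $y$, the new $G_X-K_X$ converges in $C^2$ to $B(\cdot-y)-1$. Elsewhere it is at most $B(1)-1+o(1)<0$. Since $1/\Pr(|u|\le1)<2$, the claim follows. ∎

### PROOF OF LEMMA 3

By symmetry, consider the unmirrored phases, with $\ell\le0$ in phase $T$. All estimates are uniform in $\ell$ as $k\to\infty$.

*Orders.* Choose three parameters.

- Let $\Lambda=100d$ in phase $Q$, and $\Lambda=s/1000\ge100d$ otherwise.
- Let $a=-2\Lambda$ in phases $I_{4,4}$ and $I_{8,4}$, and $a=2\Lambda$ otherwise.
- Let $g=16\delta_ks$ in phase $T$, and $g=0$ otherwise.

In phase $T$, $\delta_kd^4\to0$ by (2), so $gd\to0$ in all cases. The definitions of the promises give
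$$K_1\ge7\Lambda,\qquad K_0\ge\tfrac14e^{-2d^2},\qquad x_0\ge4\Lambda\ \text{ if }a<0. \tag{7}$$
For trading and idle phases, use $x_1\ge s/5$, $\pi_1\ge1/4$ and $\tau_0\ge p\ge e^{-d^2}/2$. For $Q$, use the choice of $C$ and the bound on $|\ell|$.

In state $X$, each insider orders $a+\iota_X(g/8+d\xi)$, where $\xi\in\{0,1\}$ and
$$\frac{\Pr(\xi=1)}{\Pr(\xi=0)}=e^{-db_X},\qquad b_0=\Lambda,\quad b_1=3\Lambda .$$

*Beliefs.* Put $w=v-4a$. Up to an additive constant of size $O(e^{-100d^2})$, Bayes' rule gives $\hat\ell=\ell+gw+\log(A_1/A_0)$, where
$$A_X=\sum_{j=0}^4\binom4j\exp\big(jd(\iota_Xw-g/2-b_X)-j^2d^2/2\big).$$
Thus $0\le\hat\ell'\le8d+g$. For $-0.9\Lambda\le w\le2.9\Lambda$, the $j=0$ terms dominate, and
$$\hat\ell=\ell+gw+O(e^{-9d^2}),\qquad\hat\ell'=g+O(e^{-9d^2}). \tag{8}$$
Farther out the price hits a wall. The $j=1$ terms give
$$\hat\ell\le\ell-0.08d|w|\ \text{ if }w\le-1.1\Lambda,\qquad\hat\ell\ge\ell+0.08dw\ \text{ if }w\ge3.3\Lambda. \tag{9}$$

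*Incentives.* Let $J=\{|w|\le10d\}$, $\kappa=e^{-3d^2}$, and $m=3(a+\iota_Xg/8)$. On $J$, define $\hat x_X$ by $R_X=K_X-\kappa$. Off $J$, use the successor $L$. I claim that $R_X\le K_X-\kappa$ there too.

Off $J$ we have $|\hat\ell|\le8.2d|w|$, so $f_X(\hat\ell)\le2\sqrt{d|w|}\le|w|/10+10d$. Therefore
$$R_X\le\pi_X(\hat\ell)\big[\iota_X(a+w)+|w|/10+\Lambda/5\big].$$
There are four cases.

- If $X=1$ and $w\ge3.3\Lambda$, or $X=0$ and $w\le-1.1\Lambda$, then (9) gives $R_X\le4|w|e^{d^2-0.08d|w|}\le e^{-7d^2}$.
- If $X=1$ and $w\le3.3\Lambda$, then $R_1\le6\Lambda$.
- If $X=0$, $a>0$ and $w\ge-1.1\Lambda$, the bracket is negative.
- If $X=0$, $a<0$ and $w\ge-1.1\Lambda$, the bracket is at most $3.41\Lambda$, and it is negative beyond $2.9\Lambda$. Here $g=0$, so (8) and monotonicity of $\hat\ell$ give $R_0\le3.5\Lambda\,\pi_0(\ell)$.

Together with (7), these prove the claim.

The last term of (4) and its first two derivatives are $O(de^{-100d^2})=o(\kappa)$. If $z$ is within one of the support of $\mu_X$, then $z+S$ is at least $5d$ from the complement of $J$. Since $|R_X|=O(s+|w|)$, that complement contributes $o(\kappa)$ to $G_X-K_X+\kappa$ and to its first two derivatives. Lemma 6 now gives strict support. Its bonus lies within $J$ and changes $\hat x$ by $O(e^{-2d^2})$.

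*Continuations.* Put $F(y)=K_0(1+e^{-y})+K_1(1+e^y)$. On $J$, the definition of $\hat x$ and (8) give
$$\hat x_0=x_0+a+w+o(d),\qquad\hat x_0+\hat x_1=F(\hat\ell)-g/4+O(e^{-2d^2}). \tag{10}$$
The last error is $o(\delta_k)$ by (2). If $g=0$, then $F(\hat\ell)=x_0+x_1+o(\delta_ks)$. In phase $T$, the choice of $\tau$ gives $F(\ell)=s$ and $F'(\ell)=\dot s$, so
$$F(\hat\ell)=s_k(\hat\ell)+O(sg^2d^2)=s_k(\hat\ell)+o(\delta_ks).$$

The successors used below are defined at $\hat\ell$. In phase $T$ we have $\hat\ell\le o(1)$. Otherwise $|\hat\ell-\ell|=O(k^{-9})<1/k-1/(k+1)$.

For trading and idle phases, give each $y\in\mathbb R^2$ the affine coordinates
$$j(y)=\frac{s_k(\hat\ell)-y_0-y_1}{\delta_ks},\qquad e(y)=\frac{y_0-\tau_0}{\Lambda}.$$
We have $s_{k+1}/s_k=1+O(1/(k\log k))=1+o(\delta_k)$. By (2), the successors $T,I_{4,4},I_{8,0},I_{8,4}$ therefore have coordinates $(1,0),(5,4),(9,0),(9,4)$, up to $o(1)$. The interior of this quadrilateral is
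$$\{0<e<4,\ \ 1+e<j<9\}.$$
By (10), $\hat x$ has $j\in\{4,8\}$ and $e\in[1.9,2.1]$, up to $o(1)$. It lies inside.

For $Q$, divide by $d$. Up to $o(1)$, the successors $L$, $Q$, mirrored $Q$, and $T$ are $(0,0)$, $(0,C/2)$, $(C/2,0)$ and $(Cp,C(1-p))$, with $p$ bounded away from zero and one. The continuation is $(200+w/d,\ C/2-200-w/d)+o(1)$, which lies inside their hull.

Finally, leaving $J$ requires $|u|\ge5d$, and $\mathbb Ew^2=O(1)$. With (8), this gives the two stated bounds. ∎

### PROOF OF LEMMA 4

By symmetry, let $\ell=-\lambda^2$. Set
$$(A,\gamma)=\big(\tfrac23,\tfrac75\big)\ \text{ in phase }L,\qquad(A,\gamma)=\Big(C,\ \big(C+\tfrac2{15C}\big)^{-1}\Big)\ \text{ in phase }T.$$
Let $D=\gamma\lambda$, $b=\epsilon\lambda$ and $a=2b$. Take $\epsilon=10^{-5}$ in phase $L$, and take $\epsilon$ sufficiently small given $C$ in phase $T$. Estimates are for large $\lambda$ and $k$. In phase $L$ they do not depend on $C$.

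In both phases $x_1/\lambda\to A$. Also $Dx_0\to7/5$ in phase $L$, and $Dx_0\to\gamma C/2\in(0.49,0.5)$ in phase $T$.

Each insider orders $a$ in state $0$ and $a+D/4$ in state $1$. With $\omega=v-4a-D$,
$$\hat\ell=-\lambda^2+D^2/2+D\omega .$$
Let $J=\{|\omega|\le b\}$. On $J$, $\hat\ell\le-c\lambda^2$ for some $c>0$. Off $J$, use the successor $L$.

*State 1.* Take $m=S=3(a+D/4)$. On $J$, define $\hat x_1$ by $R_1=K_1-1$. Off $J$, writing $\hat p=p(\hat\ell)$,
$$R_1\le(1-\hat p)\big[a+\lambda^2/D-D/4+\hat\ell/D+D\hat p+f_1(\hat\ell)\big].$$
By (6) and $(1-\hat p)\hat\ell^+\le1$,
$$R_1\le a+2+\lambda\max_{q\in[0,1]}(1-q)\Big(\frac1\gamma-\frac{5\gamma}{36}+\gamma q\Big).$$
In phase $L$, the maximum is below $0.659<2/3$. In phase $T$, it is attained at $q=0$ and is below $C$, because $2/15<5/36$ and $C\ge10^5$. Thus $R_1\le K_1-1$ everywhere.

Since $b\to\infty$, (4) and Lemma 6 with $\kappa=1$ give the strict conditions for state 1. On $J$,
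$$\hat x_1=\big(A-\gamma/4+O(\epsilon)+o(1)\big)\lambda. \tag{11}$$

*State 0.* On $J$, let $\hat x_0=\alpha+\beta\omega$. Using $\hat p=e^{\hat\ell}(1-\hat p)$ and completing the square,
$$G_0(a+h)=e^{\ell+Dh}H(h),\qquad H(h)=\mathbb E\big[(1-\hat p)(\hat x_0-a-h)\big],$$
where the last expectation takes $\omega=h+u$. With $\bar x=(1-p(\ell))x_0$, we need $H(h)\le\bar xe^{-Dh}$, with equality at zero.

For $|h|\le0.8b$, $H(h)$ equals $\alpha-a+(\beta-1)h$ up to an error of size $O((1+|\alpha|+|\beta|)e^{-c'\lambda^2})$ in $C^2$, for some $c'>0$. We can therefore solve the linear equations $H(0)=\bar x$ and $H'(0)=-D\bar x$. Up to exponentially small errors, the solution is $\alpha=a+\bar x$ and $\beta=1-D\bar x$. In particular, $|\beta|\le0.6$. Now consider three ranges of $h$.

- If $|h|\le0.8b$, then $H(h)-\bar x(1-Dh)$ is at most an exponentially small multiple of $h^2$. Since $e^{-y}-1+y\ge y^2/(2+|y|)$, the required inequality is strict for $h\ne0$, and $G_0''(a)<0$.
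- If $h\le-0.8b$, then $H(h)\le|h|+O(\lambda)\le\frac12\bar xe^{D|h|}$. So $G_0\le K_0/2$.
- If $h\ge0.8b$, then $G_0\le0$. Indeed, $\hat x_0\le a+h$ on $J$ because $|\beta|\le0.6$, and elsewhere on $\{\hat\ell\le0\}$ because $f_0\le1$. For $\{\hat\ell>0\}$, apply (5) under the actual law of $v$, with $m=h-\lambda^2/D-D/2$. By (6), the coefficient in (5) is at most $1+2\sqrt D+h\le a+h$.

*Continuations.* On $J$, $\hat x_0\in[1.3b,2.7b]$, and $\hat\lambda=|\hat\ell|^{1/2}$ satisfies $\hat\lambda^2=(1-\gamma^2/2+O(\epsilon))\lambda^2$. I show that $\hat x$ lies in the triangle of successors $L,T,I_{4,4}$.

In phase $L$, subtract the successor $L$ from all points. The continuation then has first coordinate in $[b,3b]$ and, by (11), second coordinate in $[0.2\lambda,0.3\lambda]$. The ratio of its first coordinate to its second lies in $[3\epsilon,15\epsilon]$. For $T$ this ratio is at most $o(1)$, uniformly in $C$, because $\tau_0/s\le e^{\hat\ell}+1/(2|\hat\ell|)$ at $\hat\ell$. For $I_{4,4}$ it is at least $0.003$. Both have second coordinate at least $0.9C\hat\lambda>\lambda$. The continuation is therefore in the triangle.

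In phase $T$, divide by $\hat\lambda$. The three successors converge to $(0,2/3)$, $(0,C)$ and $(0.004C,0.996C)$. The continuation has a positive first coordinate of order $\epsilon$. Its second coordinate is within $O(\epsilon)+o(1)$ of
$$\frac{C-\gamma/4}{\sqrt{1-\gamma^2/2}}.$$
This exceeds $2/3$. Squaring shows that it is below $C$ exactly when $1/\gamma>C+1/(8C)$, which holds because $2/15>1/8$. For small $\epsilon$, the continuation is again in the triangle. ∎

### PROOF OF LEMMA 5

Let $|\ell|\le\ell_0$, and let $D$ be large given $\ell_0$. Each insider orders $\iota_XD/8$, so $\hat\ell=\ell+Dv$. Begin with the successor $L$ at every $v$.

An insider who orders $z$ in state 0 induces $\hat\ell=D(m+u)$, where $m=z-3D/8+\ell/D$. If $z\ge D/4$, then
$$1+2\sqrt D+m^++D/9<z .$$
By (5), (6), and $f_0\le1$ on $\{\hat\ell\le0\}$, it follows that $G_0(z)\le0$.

If $z\le D/4$, then $m\le-D/9$. Splitting according to whether $|u|\le|m|/2$ bounds $G_0$ and its first two derivatives in absolute value by a polynomial in $|m|$ times $e^{-D|m|/2}+e^{-m^2/8}$. They therefore vanish uniformly as $D\to\infty$. State 1 is symmetric.

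The targets $K_X=\pi_X(\ell)f_X(\ell)$ are bounded and bounded away from zero for $|\ell|\le\ell_0$. Fix $D$ large enough that Lemma 6 applies with $\kappa=K_X$ in both states, and set $\ell^*=\ell_0+D^2$.

The bonus for state $X$ is supported on $|v-\iota_XD/2|\le1$, where $|\hat\ell|\le\ell^*-1$. These two intervals are disjoint. On each, the bonus raises $\hat x_X$ by an amount bounded independently of $k$ and leaves the other coordinate unchanged. Since $s\to\infty$, for large $k$ the continuation lies on the segment from the successor $L$ to the successor $Q$ or its mirror image. ∎
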